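\documentclass[reqno, 11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pui}{\frac{n-2}{2}}
\newcommand{\ua}{u_\alpha}
\newcommand{\pa}{\phi_\alpha}
\newcommand{\wa}{w_\alpha}
\newcommand{\vea}{\varepsilon_\alpha}
\newcommand{\Ba}{\mathcal{B}_\alpha}
\newcommand{\Bia}{B_{i,\alpha}}
\newcommand{\Bja}{B_{j,\alpha}}
\newcommand{\Via}{V_{i,\alpha}}
\newcommand{\xia}{x_{i,\alpha}}
\newcommand{\xja}{x_{j,\alpha}}
\newcommand{\mia}{\mu_{i,\alpha}}
\newcommand{\mja}{\mu_{j,\alpha}}

\title[A short proof of the $C^0$-theory]{A short proof of the pointwise blow-up estimates for finite-energy sign-changing solutions of critical elliptic equations}
\author{Claude}
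\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Premoselli's pointwise description of finite-energy, possibly sign-changing, blowing-up solutions of Schr\"odinger-Yamabe type equations on closed manifolds. No restriction is placed on the limiting operator, on the profiles or on their configuration. Using the inequalities of H\"older and of Hardy-Littlewood-Sobolev, we show that the set where the remainder in Struwe's decomposition exceeds the sum of the standard bubbles is empty. The argument involves neither a bubble-tree nor the linearised equation.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Pointwise description of finite-energy blow-up}

Throughout the paper $(M,g)$ is a smooth closed Riemannian manifold of dimension $n \ge 3$, $\triangle_g = -\mathrm{div}_g \nabla$ and $2^* = \frac{2n}{n-2}$. Given potentials $h_\alpha \to h$ in $L^\infty(M)$, we consider solutions $\ua \in H^1(M)$, of arbitrary sign, of
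\begin{equation} \label{eqha}
\triangle_g \ua + h_\alpha \ua = |\ua|^{2^*-2}\ua \quad \text{in } M
\end{equation}
that blow up with finite energy:
\begin{equation} \label{blowup}
\sup_\alpha \Vert \ua \Vert_{H^1(M)} < +\infty \quad \text{and} \quad \Vert \ua \Vert_{L^\infty(M)} \to +\infty.
\end{equation}
By the theorem of Struwe \cite{Struwe}, after extracting a subsequence one can write
\begin{equation} \label{struwe}
\ua = u_0 + \sum_{i=1}^k \Via + \pa, \qquad \Vert \pa \Vert_{H^1(M)} \to 0.
\end{equation}
Here $k \ge 1$, and the weak limit $u_0$ solves $\triangle_g u_0 + h u_0 = |u_0|^{2^*-2}u_0$. The bubble $\Via$ is obtained by concentrating, at a point $\xia \in M$ and at a scale $\mia>0$, a finite-energy solution $V_i$ of
\begin{equation} \label{yamabe}
\triangle_\xi V = |V|^{2^*-2}V \quad \text{in } \R^n,
\end{equation}
where $\xi$ is the Euclidean metric. Its exact expression is recalled in \eqref{Via} below. The parameters obey (see Bahri-Coron \cite{BahriCoron} and Solimini \cite{Solimini})
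\begin{equation} \label{structure}
\mia \to 0 \quad \text{and} \quad \frac{\mia}{\mja} + \frac{\mja}{\mia} + \frac{d_g(\xia,\xja)^2}{\mia\mja} \to +\infty \quad \text{for } i \neq j.
\end{equation}
The pointwise size of $\pa$ is measured against the standard bubbles
\[
\Bia(x) = \frac{\mia^{\pui}}{\big(\mia^2 + \frac{d_g(\xia,x)^2}{n(n-2)}\big)^{\pui}}, \qquad 1 \le i \le k,
\]
and the constant function
\[
B_{0,\alpha} = \begin{cases} 0 & \text{if } u_0 \equiv 0 \text{ and } \ker(\triangle_g + h) = \{0\}, \\ 1 & \text{otherwise.} \end{cases}
\]
The purpose of this paper is to give a short proof of the main result of \cite{Premoselli}.

\begin{theo}[Premoselli] \label{main}
Let $(M,g)$ be closed, of dimension $n \ge 3$. Assume that $h_\alpha \to h$ in $L^\infty(M)$ and that $(\ua)_\alpha$ satisfies \eqref{eqha} and \eqref{blowup}. Along any subsequence for which \eqref{struwe} and \eqref{structure} hold, with $\Via$ as in \eqref{Via}, one has
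\[
\left\Vert \frac{\ua - u_0 - \sum_{i=1}^k \Via}{\sum_{i=0}^k \Bia} \right\Vert_{L^\infty(M)} \to 0 \quad \text{as } \alpha \to +\infty.
\]
\end{theo}

As in \cite{Premoselli}, the operator $\triangle_g + h$ may be non-coercive and may have a kernel. The profiles $V_i$ may change sign and may be degenerate, and the bubbles may cluster or form towers.

\medskip

For positive solutions Theorem \ref{main} is the $C^0$-theory of Druet-Hebey-Robert \cite{DHR}, of which shorter accounts are given in Druet-Hebey \cite{DruetHebey} and Hebey \cite{Hebey}. Estimates of this kind underlie the compactness theorems of Druet \cite{Druet} and, for sign-changing solutions, of Premoselli-V\'etois \cite{PremoselliVetois} and Cheikh Ali-Premoselli \cite{CheikhAliPremoselli}. Related earlier results for sign-changing solutions are the integral bounds of Devillanova-Solimini \cite{DevillanovaSolimini} and the pointwise bounds of Ghoussoub-Mazumdar-Robert \cite{GMR} for Hardy-Schr\"odinger equations.

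We know of two approaches to general sign-changing configurations. Premoselli \cite{Premoselli} proves weighted $C^1$ estimates for the equation linearised at a sum of bubbles, by induction on the height in the bubble-tree. He then constructs a remainder with good pointwise bounds by a fixed-point argument, and identifies it with the true one by uniqueness in a finite-dimensional reduction. Carletti-Premoselli \cite{CarlettiPremoselli} have recently carried out this scheme for polyharmonic equations in domains. Robert \cite{Robert} obtains an upper bound for $|\ua|$ by a sum of bubbles for coercive polyharmonic operators. He first exhausts and orders the concentration points, and then estimates Green's functions of operators with several Hardy potentials. In both approaches much of the work goes into the relative positions and scales of the bubbles.

\subsection{Strategy of proof and organisation of the paper}

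We do not divide $M$ according to the geometry of the bubbles. We divide it in two according to the size of the remainder. Let
\[
\Ba = \sum_{i=0}^k \Bia, \qquad E_\alpha = \big\{ |\pa| > \Ba \big\}, \qquad \wa = |\pa| \mathbf{1}_{E_\alpha}.
\]
Up to negligible terms, $\pa$ is the Green's potential of a source that tends to $0$ in $L^{\frac{2n}{n+2}}(M)$. Outside $E_\alpha$ this source is also $O(\Ba^{2^*-1})$, and H\"older's inequality shows that the potential of this part is $o(\Ba)$. On $E_\alpha$ the source is $O(\wa^{2^*-1})$. Leaving aside a small linear term, we get
\[
|\pa(x)| \le o(\Ba(x)) + C \int_M d_g(x,\cdot)^{2-n} \wa^{2^*-1} dv_g .
\]
For $x \in E_\alpha$ the term $o(\Ba)$ is absorbed by the left-hand side. The Hardy-Littlewood-Sobolev inequality then gives $\Vert \wa \Vert_{L^{2^*}} \le C \Vert \wa \Vert_{L^{2^*}}^{2^*-1}$. Since $\wa$ is small in $L^{2^*}(M)$ it vanishes, and the displayed inequality becomes the theorem.

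No preliminary uniform pointwise bound on $\ua$ is needed. There is no induction on the bubbles, no gradient estimate, no use of the kernels of the linearised equations and no fixed point. The configuration enters only through one interaction integral, \eqref{interaction} below. Apart from \eqref{struwe} and \eqref{structure}, which are part of the statement, the proof relies only on elliptic regularity, on the first-order behavior of Green's functions and on the Hardy-Littlewood-Sobolev inequality.

The individual tools are classical. Showing by the Hardy-Littlewood-Sobolev inequality that the set where a comparison fails is negligible is the device that starts the method of moving planes in integral form of Chen-Li-Ou \cite{ChenLiOu}. The absorption of a potential that is small in $L^{n/2}$ goes back to Trudinger \cite{Trudinger} and Brezis-Kato \cite{BrezisKato}. Lemma \ref{onebubble} is a one-bubble version of the representation formula computation that concludes the proof in \cite{Premoselli}. What we believe to be new is that truncating $\pa$ at the level $\Ba$, together with Lemma \ref{riesz}, replaces the whole multi-bubble analysis.

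\medskip

Section \ref{prelim} fixes notation and defines the bubbles. Section \ref{linear} contains two potential estimates, and Theorem \ref{main} is proven in Section \ref{nonlinear}. For completeness, the Appendix derives the standard property of Green's functions that we use when the potential is only bounded.

\section{Preliminary material} \label{prelim}

We set
\[
p = 2^*-1 = \frac{n+2}{n-2}, \quad q = \frac{2^*}{p} = \frac{2n}{n+2}, \quad f(s) = |s|^{p-1}s, \quad c_n = \frac{1}{(n-2)\omega_{n-1}},
\]
where $\omega_{n-1}$ is the area of $\mathbb{S}^{n-1}$. We write $\Vert \cdot \Vert_r$ for the norm of $L^r(M)$. The notation $A \lesssim A'$ means $A \le CA'$ with $C$ independent of $\alpha$ and of the points involved. Every $o(\cdot)$ refers to $\alpha \to +\infty$ and is \emph{uniform} in these points. We always take $\alpha$ large, so that the $\mia$ are small.

We recall from \cite{Trudinger, BrezisKato} that weak $H^1_{loc}$ solutions of $\triangle_g u + hu = f(u)$ with $h$ bounded are continuous. In particular $u_0$ and each $\ua$ are bounded.

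\subsection{Euclidean profiles}

The following facts are well known (see e.g. \cite[Section 2]{Premoselli}).

\begin{lemma} \label{profile}
Let $V \in D^{1,2}(\R^n)$ solve \eqref{yamabe}. Then $\lambda = \lim_{|X| \to +\infty} |X|^{n-2}V(X)$ exists in $\R$, and for all $\mu > 0$ the function $V_\mu = \mu^{-\pui}V(\cdot/\mu)$ satisfies
\begin{equation} \label{estV}
|V_\mu(X)| \le \frac{C \mu^{\pui}}{(\mu + |X|)^{n-2}}, \qquad V_\mu(X) = c_n \int_{\R^n} |X-Y|^{2-n} f(V_\mu(Y)) \, dY
\end{equation}
for all $X \in \R^n$, where $C$ depends only on $V$.
\end{lemma}

\begin{proof}
By scaling we may take $\mu = 1$. The Kelvin transform is a linear isometry of $D^{1,2}(\R^n)$ and of $L^{2^*}(\R^n)$, so $V^*(X) = |X|^{2-n}V(X/|X|^2)$ is again a weak solution of \eqref{yamabe}. Thus $V$ and $V^*$ are both continuous in $\R^n$. This gives the bound, and the limit with $\lambda = V^*(0)$. The two sides of the last identity differ by a harmonic function that vanishes at infinity, so they are equal.
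\end{proof}

\subsection{Green's function and Riemannian bubbles}

Let
\[
L = \triangle_g + \tilde h, \qquad \text{where} \quad \tilde h = \begin{cases} h & \text{if } \ker(\triangle_g + h) = \{0\}, \\ 1 & \text{otherwise.} \end{cases}
\]
In both cases $L$ is invertible. For bounded $\psi$ we have $L^{-1}\psi(x) = \int_M G(x,\cdot)\psi \, dv_g$, where the Green's function $G$ is symmetric and has the form
\begin{equation} \label{green}
G(x,y) = c_n F(x,y) \, d_g(x,y)^{2-n}, \qquad F \in C^0(M \times M), \quad F(x,x) = 1
\end{equation}
(see the Appendix). In particular
\begin{equation} \label{defI}
|L^{-1}\psi| \lesssim I(|\psi|), \qquad \text{where} \quad I(\psi)(x) = \int_M d_g(x,\cdot)^{2-n}\psi \, dv_g.
\end{equation}
The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LiebLoss}, applied in finitely many charts, reads
\begin{equation} \label{HLS}
\Vert I(\psi) \Vert_{2^*} \lesssim \Vert \psi \Vert_q \quad \text{for all } \psi \in L^q(M).
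\end{equation}

Let $i_g$ be the injectivity radius of $g$, and fix a smooth function $\chi$ equal to $1$ on $[0,i_g/2]$ and to $0$ on $[i_g,+\infty)$. Given $z \in M$, we identify $T_zM$ isometrically with $\R^n$, and for each $x \in M$ we choose $X \in \R^n$ with
\begin{equation} \label{defX}
\exp_z X = x \quad \text{and} \quad |X| = d_g(z,x).
\end{equation}
This vector is unique when $d_g(z,x) < i_g$. For $V$ and $\lambda$ as in Lemma \ref{profile}, define
\begin{equation} \label{Vnoker}
V^{\mu,z}(x) = F(z,x) \Big[ \chi(|X|) V_\mu(X) + \big(1-\chi(|X|)\big) \lambda \mu^{\pui} |X|^{2-n} \Big]
\end{equation}
if $\ker(\triangle_g+h) = \{0\}$, and
\begin{equation} \label{Vker}
V^{\mu,z}(x) = \chi(|X|) V_\mu(X)
\end{equation}
otherwise. As $F(z,x)|X|^{2-n} = (n-2)\omega_{n-1}G(z,x)$, these are exactly the bubbles of \cite{Premoselli}. We let
\begin{equation} \label{Via}
\Via = V_i^{\mia,\xia} \quad \text{for } 1 \le i \le k,
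\end{equation}
and it is convenient to put $V_{0,\alpha} = u_0$. From \eqref{estV} and the definitions,
\begin{equation} \label{contV}
|\Via| \lesssim \Bia \quad \text{and} \quad \Vert \Bia \Vert_{2^*} \lesssim 1 \qquad \text{for } 0 \le i \le k.
\end{equation}

\section{Linear estimates} \label{linear}

We start with a standard Giraud-type inequality. Let $N$ be $M$ or $\R^n$, with distance $d$ and volume element $dv$. Let $z \in N$, $0 < \mu \le 1$ and $\theta = \mu + d(z,\cdot)$. For $0 < a < n$ and $b > 0$ we have, uniformly in $x$, $z$ and $\mu$,
\begin{equation} \label{giraud}
\int_N d(x,\cdot)^{-a}\theta^{-b} dv \lesssim \begin{cases} \mu^{n-b}\theta(x)^{-a} & \text{if } b > n, \\ \theta(x)^{-a} & \text{if } b < n \text{ and } N = M. \end{cases}
\end{equation}
Indeed, on the ball of center $x$ and radius $\theta(x)/2$ we have $\theta \ge \theta(x)/2$, so this ball contributes $O(\theta(x)^{-a}\theta(x)^{n-b})$. Its complement contributes $O(\theta(x)^{-a}\int_N \theta^{-b}dv)$. Both $\theta(x)^{n-b}$ and $\int_N \theta^{-b}dv$ are $O(\mu^{n-b})$ in the first case and $O(1)$ in the second.

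\subsection{Sources dominated by a sum of bubbles}

Recall that $\Ba = \sum_{i=0}^k \Bia$. The next lemma turns integral smallness into pointwise smallness. Its constants do not depend on the centers or on the scales.

\begin{lemma} \label{riesz}
We have $I(\Ba) \lesssim \Ba$. Moreover, if $\psi$ is measurable and $0 \le \psi \le \Ba^p$, then
\[
I(\psi) \lesssim \Vert \psi \Vert_q^{\frac{2}{n+2}} \, \Ba \quad \text{in } M.
\]
\end{lemma}

\begin{proof}
Each non-zero $\Bia$ is comparable to a function of the form $\mu^{\pui}\theta^{2-n}$; for $B_{0,\alpha} \equiv 1$ take $\mu = 1$ and any $z$. The first claim is thus \eqref{giraud} with $a = b = n-2$. For the second one we write
\[
\psi = \psi^{\frac{2}{n+2}} \, \psi^{\frac{n}{n+2}} \le \psi^{\frac{2}{n+2}} \, \Ba^{\frac{n}{n-2}} \lesssim \psi^{\frac{2}{n+2}} \sum_{i=0}^k \Bia^{\frac{n}{n-2}}.
\]
H\"older's inequality with exponents $n$ and $\frac{n}{n-1}$ gives
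\[
I(\psi)(x) \lesssim \Vert \psi \Vert_q^{\frac{2}{n+2}} \sum_{i=0}^k \Big\Vert d_g(x,\cdot)^{2-n} \Bia^{\frac{n}{n-2}} \Big\Vert_{\frac{n}{n-1}}.
\]
By \eqref{giraud} with $a = \frac{n(n-2)}{n-1} < n$ and $b = \frac{n^2}{n-1} > n$,
\[
\big\Vert d_g(x,\cdot)^{2-n} \mu^{\frac n2}\theta^{-n} \big\Vert_{\frac{n}{n-1}} \lesssim \mu^{\frac n2 - 1}\theta(x)^{2-n}.
\]
Hence the $i$-th term of the last sum is $O(\Bia(x))$.
\end{proof}

\subsection{The potential of one bubble}

Each bubble almost solves the integral equation associated with $L$.

\begin{lemma} \label{onebubble}
For $1 \le i \le k$ we have $L^{-1}f(\Via) = \Via + o(B_{0,\alpha} + \Bia)$ in $M$.
\end{lemma}

\begin{proof}
Write $V, \mu, z, B$ for $V_i, \mia, \xia, \Bia$. Let $x \in M$ and let $X$ be as in \eqref{defX}. We compare both sides with $F(z,x)V_\mu(X)$. First,
\begin{equation} \label{one1}
\Via(x) = F(z,x)V_\mu(X) + o\big(B_{0,\alpha} + B(x)\big).
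\end{equation}
In case \eqref{Vnoker} the difference vanishes for $|X| \le i_g/2$. Elsewhere it is $o(\mu^{\pui}) = o(B(x))$, by the definition of $\lambda$. In case \eqref{Vker} we have $B_{0,\alpha} = 1$ and the difference is $(\chi(|X|) - F(z,x))V_\mu(X)$. This is $o(B(x))$ for $|X| \le \mu^{1/4}$ by \eqref{green}, and it is $O(\mu^{\frac{n-2}{4}}) = o(1)$ elsewhere by \eqref{estV}.

Next, let $y = \exp_z Y$ with $|Y| < \sqrt\mu$. Then
\begin{equation} \label{one2}
d_g(x,y) = (1+o(1)) \, |X-Y|.
\end{equation}
For $|X| \le \mu^{1/4}$ this holds because $\exp_z^*g = (1+o(1))\xi$ on the ball of radius $3\mu^{1/4}$. For $|X| > \mu^{1/4}$ it holds because both $d_g(x,y)$ and $|X-Y|$ are within $\sqrt\mu$ of $|X|$. For such $y$ we also have $dv_g(y) = (1+o(1))dY$ and, by the uniform continuity of $F$,
\begin{equation} \label{one3}
F(x,y) = F(z,x) + o(1), \qquad \Via(y) = (1+o(1))V_\mu(Y).
\end{equation}

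The functions $f(\Via)$ on $M$ and $f(V_\mu)$ on $\R^n$ are both $O(\mu^{\frac{n+2}{2}}\theta^{-n-2})$, with $\theta$ centered at $z$ and at $0$ respectively. By \eqref{giraud} with $a = n-2$ and $b = n+2$,
\begin{equation} \label{one4}
\int_{\R^n}|X-Y|^{2-n}|f(V_\mu(Y))| \, dY \lesssim B(x).
\end{equation}
Outside the balls of radius $\sqrt\mu$ around $z$ and $0$, the two functions are $O(\mu^{\frac{n+1}{2}}\theta^{-n-1})$. By \eqref{giraud} with $b = n+1$, these exterior regions contribute $O(\sqrt\mu \, B(x))$ to $L^{-1}f(\Via)(x)$ and to the integral in \eqref{estV}. Using \eqref{green}, \eqref{one2}--\eqref{one4} and then \eqref{estV}, we obtain
\[
\begin{aligned}
L^{-1}f(\Via)(x) &= c_n \int_{|Y| < \sqrt\mu} \big(F(z,x) + o(1)\big) |X-Y|^{2-n} f(V_\mu(Y)) \, dY + o(B(x)) \\
&= F(z,x)V_\mu(X) + o(B(x)).
\end{aligned}
\]
Together with \eqref{one1} this proves the lemma.
\end{proof}

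\section{Nonlinear argument and proof of Theorem \ref{main}} \label{nonlinear}

\begin{proof}[Proof of Theorem \ref{main}]
We have to show that $\pa = o(\Ba)$. By \eqref{struwe} and Sobolev's inequality, $\Vert \pa \Vert_{2^*} \to 0$.

\medskip

\textbf{Step 1: an integral inequality for $\pa$.} Let
\[
R_\alpha = f(\ua) - \sum_{i=0}^k f(\Via) + (\tilde h - h)(\ua - u_0).
\]
The equations satisfied by $\ua$ and $u_0 = V_{0,\alpha}$ give
\[
L(\ua - u_0) = \sum_{i=1}^k f(\Via) + R_\alpha + (h - h_\alpha)\ua.
\]
We apply $L^{-1}$. By Lemma \ref{onebubble} and \eqref{defI},
\begin{equation} \label{rep}
|\pa| \lesssim o(\Ba) + I(|R_\alpha|) + \Vert h_\alpha - h \Vert_\infty \, I(|\ua|).
\end{equation}

\medskip

\textbf{Step 2: size of the source.} We claim that
\begin{equation} \label{source}
|R_\alpha| \lesssim (\Ba + |\pa|)^p \quad \text{and} \quad \Vert R_\alpha \Vert_q \to 0.
\end{equation}
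The term $(\tilde h - h)(\ua - u_0)$ is present only when $\triangle_g + h$ has a kernel. In that case $\Ba \ge 1$, so this term obeys the pointwise bound by \eqref{contV}. It tends to $0$ in $L^q(M)$ by Rellich's theorem, since $\ua \rightharpoonup u_0$ in $H^1(M)$.

For the other terms let $m_\alpha = \sum_{0 \le i < j \le k}\min(\Bia,\Bja)$. At a given point, choose $\ell \in \{0,\dots,k\}$ for which $B_{\ell,\alpha}$ is largest. Then $|\Via| \lesssim m_\alpha$ at that point for all $i \neq \ell$. The mean value theorem applied to $f(\ua) - f(V_{\ell,\alpha})$ therefore yields
\[
\Big| f(\ua) - \sum_{i=0}^k f(\Via) \Big| \lesssim (\Ba + |\pa|)^{p-1}(m_\alpha + |\pa|).
\]
As $m_\alpha \lesssim \Ba$, this gives the pointwise bound. By H\"older's inequality and \eqref{contV}, the $L^q$ norm of the right-hand side is $O(\Vert m_\alpha \Vert_{2^*} + \Vert \pa \Vert_{2^*})$. It remains to check that $\Vert m_\alpha \Vert_{2^*} \to 0$, which is the usual interaction estimate. For $j \ge 1$ we have $\Bja \lesssim \mja^{\pui} d_g(\xja,\cdot)^{2-n}$. So for $i \neq j$, \eqref{giraud} with $a = n-2$ and $b = n+2$ gives
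\begin{equation} \label{interaction}
\int_M \min(\Bia,\Bja)^{2^*}dv_g \le \int_M \Bia^p \Bja \, dv_g \lesssim \mja^{\pui}\Bia(\xja).
\end{equation}
If $i = 0$ this tends to $0$. If $i, j \ge 1$ we may assume by symmetry, for each $\alpha$, that $\mja \le \mia$. The right-hand side is comparable to
\[
\Big( \frac{\mia}{\mja} + \frac{d_g(\xia,\xja)^2}{\mia\mja} \Big)^{-\pui},
\]
which then tends to $0$ by \eqref{structure}. This proves \eqref{source}.

\medskip

\textbf{Step 3: truncation.} Let $E_\alpha = \{|\pa| > \Ba\}$ and $\wa = |\pa|\mathbf{1}_{E_\alpha}$. Outside $E_\alpha$ we have $|R_\alpha| \lesssim \Ba^p$ by \eqref{source}. Lemma \ref{riesz}, applied to a fixed multiple of $|R_\alpha|\mathbf{1}_{M \setminus E_\alpha}$, shows that
\[
I\big(|R_\alpha|\mathbf{1}_{M \setminus E_\alpha}\big) \lesssim \Vert R_\alpha \Vert_q^{\frac{2}{n+2}} \, \Ba = o(\Ba).
\]
On $E_\alpha$ we have $|R_\alpha| \lesssim \wa^p$, again by \eqref{source}. Finally $|\ua| \lesssim \Ba + \wa$ in $M$, so $I(|\ua|) \lesssim \Ba + I(\wa)$ by Lemma \ref{riesz}. Inserting these bounds in \eqref{rep}, we find a constant $C$ and positive numbers $\vea \to 0$ such that
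\begin{equation} \label{key}
|\pa| \le \vea \Ba + C \, I\big(\wa^p + \vea \wa\big) \quad \text{in } M.
\end{equation}

\medskip

\textbf{Step 4: $\wa$ vanishes.} Take $\alpha$ so large that $\vea \le \frac12$. On $E_\alpha$ we have $\vea\Ba \le \frac12|\pa|$, so \eqref{key} gives
\[
\wa \le 2C \, I\big(\wa^p + \vea\wa\big).
\]
This inequality also holds outside $E_\alpha$, where $\wa = 0$. By \eqref{HLS}, and since $pq = 2^*$ and $q < 2^*$,
\[
\Vert \wa \Vert_{2^*} \lesssim \Vert \wa \Vert_{2^*}^p + \vea\Vert \wa \Vert_q \lesssim \big( \Vert \pa \Vert_{2^*}^{p-1} + \vea \big)\Vert \wa \Vert_{2^*}.
\]
The factor in parentheses tends to $0$ and $\Vert \wa \Vert_{2^*}$ is finite. Hence $\wa = 0$ almost everywhere for $\alpha$ large. Now \eqref{key} reads $|\pa| \le \vea\Ba$ in $M$, which is the theorem.
\end{proof}

\begin{remark}
The equation need not hold exactly. If a term $r_\alpha = o(\Ba + \Ba^p)$ is added to the right-hand side of \eqref{eqha}, then $L^{-1}r_\alpha = o(\Ba)$ by Lemma \ref{riesz}, and \eqref{rep} is unchanged. So the conclusion of Theorem \ref{main} holds for every sequence of solutions of the perturbed equation that satisfies \eqref{struwe} and \eqref{structure}. Errors of this size arise in Lyapunov-Schmidt reductions; compare \cite[Section 4]{Premoselli}.
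\end{remark}

\appendix

\section{Green's function for a bounded potential}

Property \eqref{green} is classical for the Green's function $\Gamma_0$ of $\triangle_g + 1$ (see Aubin \cite[Chapter 4]{Aubin} and \cite[Appendix A]{DHR}). We recall how it passes to an invertible operator $L = \triangle_g + \tilde h$ with $\tilde h \in L^\infty(M)$.

Let $\rho = 1 - \tilde h$ and $T = (\triangle_g+1)^{-1}$. Since $LT = \mathrm{Id} - \rho T$, a telescoping sum gives
\[
L^{-1} = \sum_{j=0}^n T(\rho T)^j + L^{-1}\rho \, T(\rho T)^n.
\]
The kernels $\Gamma_j$ of $T(\rho T)^j$ satisfy $\Gamma_{j+1}(x,y) = \int_M \Gamma_j(x,\cdot) \, \rho \, \Gamma_0(\cdot,y) \, dv_g$. By Giraud's lemma \cite[Chapter 4]{Aubin}, $\Gamma_j$ is $O(d_g^{2j+2-n})$ if $2j+2 < n$, $O(1 + |\ln d_g|)$ if $2j+2 = n$, and bounded if $2j+2 > n$. By uniform integrability of the integrands, each $\Gamma_j$ is continuous off the diagonal, and $\Gamma_n$ is continuous on $M \times M$. The kernel of $L^{-1}$ is therefore
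\[
G(x,y) = \sum_{j=0}^n \Gamma_j(x,y) + L^{-1}\big(\rho \, \Gamma_n(\cdot,y)\big)(x).
\]
The last term is continuous on $M \times M$, because $L^{-1}$ is bounded from $L^\infty(M)$ to $C^0(M)$. Thus $d_g^{n-2}(G - \Gamma_0)$ extends continuously by $0$ to the diagonal, which proves \eqref{green}. Finally, $G$ is symmetric because $L$ is self-adjoint.

\end{document}
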